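\documentclass[preprint,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Nonextensive thermodynamics of Hubbard dimers:
Exact ordering in the cluster size and the entropic index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Clusters of $M$ Hubbard dimers are studied for arbitrary $M$ in the
nonextensive statistics (NES) with entropic index $q$. We determine when
the entropy per unit of a cluster $(M,q)$, as a function of the energy per
unit, lies above that of a cluster $(M',q')$ for every Hamiltonian of the
unit. For $q,q'\ge1$ and the temperature $T=c_q/k_B\beta$ (method B), this
happens if and only if $q\ge q'$ and $M(q-1)\ge M'(q'-1)$. For
$T=1/k_B\beta$ (method A), the second condition must be an equality. In the
method B the criterion is obtained for all positive indices. Along
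$q=1+1/M$, the free energy per dimer therefore increases strictly with $M$
at every temperature, interaction and field. The specific heat as a function
of temperature, and the susceptibility as a function of field, broaden in
the sense of convex order whenever one dimer is removed. The ordering of free
energies is also proved for half-filled Hubbard rings with interdimer hopping
of any strength, and for antiferromagnetic Heisenberg rings.
\end{abstract}

\maketitle

\section{Introduction}

Small systems are among the standard applications of the nonextensive
statistics (NES) of Tsallis \cite{Tsallis88,Tsallis98}. With $k_B=1$, the
entropy and the energy of a density matrix $\rho$ are
\begin{equation}
S_q=\frac{c_q-1}{1-q},\qquad E_q=\frac{\Tr\rho^qH}{c_q},\qquad
c_q=\Tr\rho^q,
\end{equation}
and $q\to1$ gives the Boltzmann--Gibbs statistics (BGS). Models with a
fluctuating temperature suggest $q=1+2/N$ for $N$ particles
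\cite{Wilk00,Beck02}, which for $M$ dimers reads
\begin{equation}
q=1+\frac1M. \label{law}
\end{equation}
There are two common ways of obtaining a temperature from the Lagrange
multiplier $\beta=\partial S_q/\partial E_q$ \cite{Tsallis98,Abe01}:
\begin{equation}
T=\frac1\beta\quad\mbox{(method A)},\qquad\qquad
T=\frac{c_q}{\beta}\quad\mbox{(method B)}.
\end{equation}

Hasegawa \cite{H04} applied both methods to clusters of independent Hubbard
dimers (see also Refs.~\cite{H05a,H05b}). His numerical solutions for $M=1$,
2 and 3 show broad peaks in the specific heat and the susceptibility, which
move toward the BGS curves as $M$ grows. Szcz\c{e}\'sniak {\it et al.}
\cite{Sz18} used Eq.~(\ref{law}) for hydrogen molecules described by an
extended Hubbard Hamiltonian. They followed the size dependence numerically
to $M\sim10^3$, and named interacting units as a problem for future work.
The rigorous results closest to ours concern a fixed system. Naudts
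\cite{Naudts} proved uniqueness and stability of the equilibrium state.
Canosa, Rossignoli and Portesi \cite{Canosa} proved that a power-law state
becomes more mixed, in the sense of majorization, when $q$ or its effective
temperature increases. Thermodynamic limits with $N(q-1)$ fixed have also
been studied \cite{Parvan}. We know of no earlier result that orders NES
clusters of different finite sizes along Eq.~(\ref{law}). The difficulty is
that two effects compete: as shown below, adding a dimer raises the
R\'enyi entropy per dimer, while the accompanying decrease of $q$ lowers it.

This paper has two aims.

\noindent
(1) We compare two arbitrary clusters $(M,q)$ and $(M',q')$ of independent
units. For $q,q'\ge1$ the outcome is governed by $q$ and by
\begin{equation}
\kappa=M(q-1).
\end{equation}
Theorem~\ref{T1} gives necessary and sufficient conditions for the entropies
to be ordered. They show that $q=1+\kappa/M$ with constant $\kappa$ is the
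only size law that is monotone for all Hamiltonians in both methods.
Theorem~\ref{T2} turns the broadening of peaks into exact inequalities,
valid for all $M$.

\noindent
(2) We restore the interdimer hopping, which was neglected in
Ref.~\cite{H04}. Theorem~\ref{T3} shows that the free energy per dimer of a
half-filled ring is still strictly monotone in $M$, with no restriction on
the strength of the couplings.

Section II derives a variational formula for the entropy, together with sum
rules for the specific heat and the susceptibility. Section III contains the
ordering theorems, and Sec.~IV discusses their consequences and limits.
Heisenberg dimers are treated in the Appendix.

\section{Nonextensive statistics of a cluster of dimers}

\subsection{Entropy and energy}

The Hamiltonian of the cluster is $H=\sum_{\ell=1}^Mh_\ell$, where each
$h_\ell$ is a copy of
\begin{equation}
h=-t\sum_\sigma(a^\dagger_{1\sigma}a_{2\sigma}+{\rm h.c.})
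+U\sum_{j=1}^2\hat n_{j\uparrow}\hat n_{j\downarrow}
-\mu_BB\sum_{j=1}^2(\hat n_{j\uparrow}-\hat n_{j\downarrow})
\label{dimer}
\end{equation}
with $t>0$ and two electrons. The eigenvalues of $h$ are $0$, $\pm2\mu_BB$,
$U$ and $U/2\pm\Delta$, where $\Delta=\sqrt{U^2/4+4t^2}$. More generally, we
call any Hermitian $d\times d$ matrix $h$ a {\it unit} if it is not a
multiple of the identity. We write $e_0$ for its lowest eigenvalue, $g$ for
the degeneracy of $e_0$, and $\bar e=\Tr h/d$.

Let $q>0$ and $\alpha=1/q$. The escort matrix $P=\rho^q/c_q$ runs over all
density matrices when $\rho$ does. In terms of $P$, the energy and the
R\'enyi entropy are
\begin{equation}
E_q=\Tr PH,\qquad
R_q\equiv\frac{\ln c_q}{1-q}=\frac{\ln\Tr P^\alpha}{1-\alpha}.
\label{escort}
\end{equation}
For $e_0\le u\le\bar e$ we define the entropies per unit
\begin{eqnarray}
r_{M,q}(u)&=&\frac1M\max\{R_q:\ E_q\le Mu\},\label{r}\\
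s_{M,q}(u)&=&\frac1M\max\{S_q:\ E_q\le Mu\}
=\frac{1-e^{-\kappa r_{M,q}(u)}}{\kappa},\label{s}
\end{eqnarray}
with $s=r$ at $q=1$. The corresponding free energies are
\begin{equation}
f^A_{M,q}(T)=\min_u[u-Ts_{M,q}(u)],\qquad
f^B_{M,q}(T)=\min_u[u-Tr_{M,q}(u)].\label{f}
\end{equation}
If $P$ is not diagonal in a given eigenbasis of $H$, replacing it by its
diagonal part preserves $E_q$ and strictly increases $R_q$, because the
spectrum of a Hermitian matrix majorizes its diagonal. We may therefore take
$P$ diagonal, with entries $P_i$.

Now let $q>1$ and put
\begin{equation}
n=\frac1{q-1}=\frac M\kappa,\qquad\mbox{so that}\quad\alpha=\frac n{n+1}.
\end{equation}
We first recover the known equilibrium state \cite{Tsallis98,Naudts}, in a
form suited to comparisons. Let $b>0$ and $E$ be such that $W=1+b(H-E)/n$ is
positive definite, and put $X=\Tr W^{-n}$. H\"older's inequality gives
$\sum_iP_i^\alpha\le(\sum_iP_iW_i)^\alpha X^{1-\alpha}$. Hence every state
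obeys
\begin{equation}
R_q\le\ln X+n\ln\left[1+\frac bn(E_q-E)\right]\le\ln X+b(E_q-E).
\label{holder}
\end{equation}
Both inequalities are equalities exactly when $P\propto W^{-n-1}$ and
$E_q=E$.

To attain equality, take $\xi<Me_0$, let $P_\xi\propto(H-\xi)^{-n-1}$, and
put $E(\xi)=\Tr P_\xi H$. Then
\begin{equation}
E'(\xi)=(n+1)\,{\rm Cov}_{P_\xi}\!\left(H,(H-\xi)^{-1}\right)<0,
\end{equation}
so $E(\xi)$ takes each value in $(Me_0,M\bar e)$ once. With $E=E(\xi)$ and
$b=n/(E-\xi)$ we have $W\propto H-\xi$, and $P_\xi$ saturates
Eq.~(\ref{holder}). The associated density matrix is
\begin{equation}
\rho=X^{-1}\,[1-(1-q)\,b\,(H-E)]^{1/(1-q)},
\end{equation}
which is the self-consistent state of Ref.~\cite{H04} with $b=\beta/c_q$.
By Eq.~(\ref{holder}), it is the unique minimizer of $E_q-TR_q$ at $T=1/b$.
Since $S_q$ is an increasing concave function of $R_q$ with slope $c_q$, it
is also the unique minimizer of $E_q-TS_q$ at $T=1/\beta$. Thus $f^A$ and
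$f^B$ are the free energies of the methods A and B. The two temperatures,
\begin{equation}
T_B=\frac{E(\xi)-\xi}{n},\qquad T_A=T_B\,e^{R_q/n},\label{temps}
\end{equation}
have negative derivatives with respect to $\xi$, and each covers
$(0,\infty)$.

Let $G_n$ be a Gamma-distributed random variable with density proportional
to $x^{n-1}e^{-nx}$, so that its mean is 1. As in
Refs.~\cite{Wilk00,Beck02}, we use $\Ex\,e^{-yG_n}=(1+y/n)^{-n}$ for $y>-n$.
For $y\le-n$ this expectation is infinite. Setting $E=Mu$ in
Eq.~(\ref{holder}), we obtain for $e_0<u<\bar e$
\begin{equation}
r_{M,q}(u)=\min_{b>0}\ \ln\left\|e^{\psi(bG_n)}\right\|_M,\qquad
\psi(\tau)=\tau u+\frac1M\ln\Tr e^{-\tau H},\label{var}
\end{equation}
where $\|Y\|_M=(\Ex\,Y^M)^{1/M}$. The function $\psi$ is strictly convex,
since $M\psi''$ is the energy variance in a Gibbs state.

The derivation of Eq.~(\ref{var}) holds for any $H$ that is not a multiple
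of the identity, if $Me_0$ and $M\bar e$ denote its lowest and mean
eigenvalues. For independent units, $\psi(\tau)=\tau u+\ln\Tr e^{-\tau h}$
does not depend on $M$. The size then enters only through the norm, and the
index only through $G_n$.

\subsection{Specific heat}

Let $q\ge1$. Denote the equilibrium energy and entropy per unit by $u(T)$ and
$\eta(T)$, where $\eta=s$ in the method A and $\eta=r$ in the method B. The
specific heat per unit is
\begin{equation}
C_{M,q}=\frac{du}{dT}=T\frac{d\eta}{dT}=-T\frac{d^2f}{dT^2}>0.
\end{equation}
The state tends to the uniform state on the ground level as $T\to0$, and to
the uniform state on the whole space as $T\to\infty$. This gives the sum
rules
\begin{equation}
\int_0^\infty C\,dT=\bar e-e_0,\qquad
\int_0^\infty\frac CT\,dT=
\begin{cases}(g^{-\kappa}-d^{-\kappa})/\kappa&\mbox{(method A)},\\
\ln(d/g)&\mbox{(method B)}.\end{cases}\label{sumC}
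\end{equation}
Integrating $du$ and $d\eta$ from $T$ to infinity, we also find
\begin{equation}
f(T)=\bar e-T\eta(\infty)-\int_T^\infty(T'-T)\,\frac{C(T')}{T'}\,dT'.
\label{fC}
\end{equation}

\subsection{Magnetization and susceptibility}

Consider the dimer (\ref{dimer}) at fixed $T>0$ and $q\ge1$. In either
method, $f$ is a minimum over $P$ of affine functions of $B$, with a unique
minimizer. It is therefore concave and differentiable in $B$. The
magnetization per dimer $m=-\partial f/\partial B$ is the escort average of
the magnetic moment, as in Ref.~\cite{H04}. The field-dependent
susceptibility defines a positive measure $\chi_{M,q}\,dB=dm$, which is even
in $B$.

For large $|B|$ the ground level $e_0=-2\mu_B|B|$ is nondegenerate, and the
gap above it diverges. From $f\le e_0$ we get $u-e_0\le T\ln6$, so the weight
of the excited states, and with it $\eta$, tends to zero. Since
$e_0-T\eta\le f\le e_0$, it follows that $f+2\mu_B|B|\to0$. Integration from
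this asymptote yields
\begin{equation}
\int\chi\,dB=4\mu_B,\qquad\int B\chi\,dB=0,\qquad
f=-2\mu_BB-\int_B^\infty(B'-B)\,\chi(B')\,dB'.\label{fchi}
\end{equation}

\section{Exact results}

\subsection{The $q$ dependence}

In the variables (\ref{escort}) the energy constraint does not involve $q$,
and the R\'enyi entropy of a given $P$ is nonincreasing in its order
$\alpha$. Hence
\begin{equation}
r_{M,q}(u)\ge r_{M,q'}(u)\qquad\mbox{for }q\ge q'>0.\label{qmon}
\end{equation}
At $q=1$ the maximizer is a product of Gibbs states, so $r_{M,1}$ does not
depend on $M$.

The index can be read off near $u=\bar e$. Write $P_i=d^{-M}(1+y_i)$ and
$\delta=\bar e-u$, and let an overbar denote the uniform average over $i$.
Then $R_q=M\ln d-\frac\alpha2\overline{y^2}+O(\max_i|y_i|^3)$. Let $v$ be the
variance of the eigenvalues of $h$. By the Cauchy--Schwarz inequality, the
energy constraint forces $\overline{y^2}\ge M\delta^2/v$, and equality holds
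for $y_i=-\delta(H_{ii}-M\bar e)/v$. The uniform state is the only global
maximizer of $R_q$, so the optimal $y$ tends to zero with $\delta$. Therefore
\begin{equation}
r_{M,q}(\bar e-\delta)=\ln d-\frac{\delta^2}{2qv}+o(\delta^2)
\qquad\mbox{for all }q>0.\label{highT}
\end{equation}

\subsection{The $M$ dependence}

By Eq.~(\ref{var}), comparing two clusters amounts to comparing two norms.
We use the Loomis--Whitney inequality in the following form
\cite{LW,Finner}. If $V_1,\dots,V_{M+1}$ are independent, and each
$F_j\ge0$ is a function of these variables that does not depend on $V_j$,
then
\begin{equation}
\Ex\prod_{j=1}^{M+1}F_j\le\prod_{j=1}^{M+1}\|F_j\|_M.\label{LW}
\end{equation}

\begin{lemma}\label{L1}
Let $\psi$ be strictly convex on $(0,\infty)$, and put
${\cal N}(M,n)=\|e^{\psi(G_n)}\|_M$. Suppose that ${\cal N}(M,n)$ is finite,
$n\le n'$, $M/n\ge M'/n'$ and $(M,n)\ne(M',n')$. Then
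${\cal N}(M',n')<{\cal N}(M,n)$.
\end{lemma}

\noindent{\it Proof.}
Each of the following three steps strictly lowers a finite ${\cal N}$.

(i) {\it Decrease $M$ at fixed $n$.} This is the monotonicity of the $L^M$
norms of a nonconstant random variable.

(ii) {\it Increase $n$ to $n'$ at fixed $M$.} Let $V$ and $V'$ be independent
Gamma variables of unit scale and shapes $n$ and $n'-n$. The ratio $V/(V+V')$
is independent of $V+V'$ and has mean $n/n'$. Thus $G_n=V/n$ and
$G_{n'}=(V+V')/n'$ satisfy $\Ex[G_n|G_{n'}]=G_{n'}$. Apply Jensen's
inequality to the strictly convex function $e^{M\psi}$.

(iii) {\it Pass from $(M,n)$ to $(M+1,n_+)$, where $n_+=n(M+1)/M$.} Let
$V_1,\dots,V_{M+1}$ be independent copies of $G_{n/M}$. Their mean $Y$ has
the law of $G_{n_+}$. The mean $Y_j$ of the $M$ variables other than $V_j$
has the law of $G_n$. Since $Y$ is the mean of the $Y_j$, which are almost
surely distinct, we have $(M+1)\psi(Y)<\sum_j\psi(Y_j)$.
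Equation~(\ref{LW}) now gives
\begin{equation}
{\cal N}(M+1,n_+)^{M+1}<\Ex\prod_{j=1}^{M+1}e^{\psi(Y_j)}
\le{\cal N}(M,n)^{M+1}.
\end{equation}

If $M'\le M$, steps (i) and (ii) lead from $(M,n)$ to $(M',n')$. If $M'>M$,
repeating step (iii) leads to $(M',nM'/M)$. Since $nM'/M\le n'$, step (ii)
completes the path. $\Box$

\medskip
Step (iii) refines the convexity argument that gives subadditivity in
mean-field models \cite{KS}. A Gaussian analogue of the lemma is
hypercontractivity for log-convex functions \cite{GKL}.

We can now state the main result. We write $\kappa'=M'(q'-1)$. An inequality
between entropies is called {\it universal} if it holds for every unit $h$
and every $u\in[e_0,\bar e]$.

\begin{theorem}\label{T1}
Let $M$ and $M'$ be positive integers.

\noindent
{\rm(a)} For $q,q'\ge1$, the inequality $r_{M,q}\ge r_{M',q'}$ is universal
if and only if
\begin{equation}
q\ge q'\quad\mbox{and}\quad\kappa\ge\kappa'.
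\qquad\mbox{\rm(method B)}\label{condB}
\end{equation}

\noindent
{\rm(b)} For $q,q'\ge1$, the inequality $s_{M,q}\ge s_{M',q'}$ is universal
if and only if
\begin{equation}
q\ge q'\quad\mbox{and}\quad\kappa=\kappa'.
\qquad\mbox{\rm(method A)}\label{condA}
\end{equation}

\noindent
{\rm(c)} For $0<\min(q,q')<1$, the inequality $r_{M,q}\ge r_{M',q'}$ is
universal if and only if either $q'<1\le q$, or $q'\le q<1$ and $M'$ divides
$M$.

If the condition in {\rm(a)} or {\rm(b)} holds with $q>1$ and
$(M,q)\ne(M',q')$, then the corresponding inequality is strict for
$e_0<u<\bar e$, and $f_{M,q}(T)<f_{M',q'}(T)$ for all $T>0$ in that method.
\end{theorem}

\noindent{\it Proof of sufficiency.}
For $q'>1$, condition (\ref{condB}) says that $n\le n'$ and $M/n\ge M'/n'$.
Choose the $b$ that attains the minimum in Eq.~(\ref{var}) for $(M,q)$, and
apply Lemma~\ref{L1} to $\tau\mapsto\psi(b\tau)$. For distinct pairs this
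gives $r_{M',q'}(u)<r_{M,q}(u)$ on $(e_0,\bar e)$. At the two endpoints both
sides equal $\ln g$ and $\ln d$, respectively. If $q'=1<q$, take $1<q''<q$.
Then $r_{M',1}=r_{M,1}\le r_{M,q''}<r_{M,q}$ on $(e_0,\bar e)$. The case
$q=q'=1$ is an equality.

Part (b) follows from (a), because at equal $\kappa$ Eq.~(\ref{s}) applies
the same increasing function to both entropies. To compare the free energies,
insert the equilibrium energy of $(M',q')$, which lies in $(e_0,\bar e)$,
into Eq.~(\ref{f}) for $(M,q)$.

In (c), if $q'<1\le q$, Eq.~(\ref{qmon}) gives
$r_{M',q'}\le r_{M',1}=r_{M,1}\le r_{M,q}$. If $M'$ divides $M$, the tensor
product of $M/M'$ optimal states is admissible for $M$ units. As $R_{q'}$ is
additive on products, $r_{M',q'}\le r_{M,q'}\le r_{M,q}$.

\medskip\noindent{\it Proof of necessity.}
Equation~(\ref{highT}) shows that $q\ge q'$ is necessary in (a) and (c).

Next we show that $\kappa\ge\kappa'$ is necessary in (a) and (b). Take a unit
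with $g=1$ and gap $J$. Put $\nu=(\bar e-e_0)/J$ and $u=e_0+x(\bar e-e_0)$,
where $0<x<1$. For $q>1$ we have $e^{\kappa r}=\max(\Tr P^\alpha)^q$, and we
claim that
\begin{equation}
xd^\kappa\le e^{\kappa r_{M,q}(u)}
\le\left[1+(M\nu xd^\kappa)^{1/q}\right]^q.\label{two}
\end{equation}
For the lower bound, mix the ground state and the uniform state with weights
$1-x$ and $x$. Then $\Tr P^\alpha\ge x^\alpha d^{M(1-\alpha)}$. For the upper
bound, note that the total weight $p$ of the excited states is at most
$M\nu x$. By concavity, $\Tr P^\alpha\le1+p^\alpha d^{M(1-\alpha)}$.

Suppose that $\kappa<\lambda<\kappa'$. Let the unit consist of $K$ Hubbard
dimers at $B=0$, so that $g=1$, $d=6^K$ and $\nu\propto K$. Choose
$x=d^{-\lambda}$ and let $K\to\infty$. Equation~(\ref{two}) gives
\begin{equation}
s_{M,q}(u)\le r_{M,q}(u)\to0,\qquad r_{M',q'}(u)\to\infty,\qquad
s_{M',q'}(u)\to1/\kappa'.
\end{equation}
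(If $q=1$, first raise $q$ slightly and use Eq.~(\ref{qmon}).) Both
inequalities therefore fail for large $K$.

In (b), the value $s_{M,q}(\bar e)=(1-d^{-\kappa})/\kappa$ is strictly
decreasing in $\kappa$, so $\kappa\le\kappa'$ is necessary as well. Once
$\kappa=\kappa'$, the inequality for $s$ is equivalent to that for $r$, which
requires $q\ge q'$.

Finally, let $q'\le q<1$ and suppose that $M'$ does not divide $M$. Take a
unit with a nondegenerate level 0 and a $D$-fold level 1, and put $u=1/M'$.
The uniform distribution on the states with one excitation shows that
$r_{M',q'}(u)\ge(\ln D)/M'$. Let $k=\lfloor M/M'\rfloor$. For $M$ units there
are at most $2^MD^k$ states with at most $k$ excitations. By Markov's
inequality, their total weight is at least $p_0=1-M/[M'(k+1)]>0$. Since now
$\alpha>1$, convexity gives $\Tr P^\alpha\ge p_0^\alpha(2^MD^k)^{1-\alpha}$.
Hence $r_{M,q}(u)\le(k/M)\ln D+O(1)$ as $D\to\infty$. Because $k/M<1/M'$, the
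inequality fails for large $D$. $\Box$

\subsection{Broadening of the specific heat and the susceptibility}

We use a standard criterion for convex order (Ref.~\cite{SS}, Sec.~3.A). Let
$\mu$ and $\mu'$ be positive measures on an interval, with the same finite
mass and the same finite first moment. Then
$\int\varphi\,d\mu\ge\int\varphi\,d\mu'$ for all convex $\varphi$ if and only
if this holds for the functions $\varphi(x)=\max(x-y,0)$ with arbitrary $y$.
The integrals may equal $+\infty$. In this situation $\mu$ is a
{\it mean-preserving spread} of $\mu'$: it is obtained by smearing each point
of $\mu'$ without moving its center of mass.

\begin{theorem}\label{T2}
Let $q,q'\ge1$. The inequality
\begin{equation}
\int_0^\infty\varphi(T)\,\frac{C_{M,q}(T)}{T}\,dT\ \ge\
\int_0^\infty\varphi(T)\,\frac{C_{M',q'}(T)}{T}\,dT\label{cxC}
\end{equation}
holds for every unit and every convex $\varphi$ if and only if
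Eq.~{\rm(\ref{condB})} holds in the method B, or Eq.~{\rm(\ref{condA})} in
the method A. Under the same conditions, Hubbard dimers satisfy
\begin{equation}
\int_{-\infty}^\infty\varphi(B)\,\chi_{M,q}(T,B)\,dB\ \ge\
\int_{-\infty}^\infty\varphi(B)\,\chi_{M',q'}(T,B)\,dB\label{cxchi}
\end{equation}
for every $U/t$, every $T>0$ and every convex $\varphi$.
\end{theorem}

\noindent{\it Proof.}
Assume the stated condition. By Eq.~(\ref{sumC}), the two measures $C\,dT/T$
have the same mass and first moment. The values of $\eta(\infty)$ also agree.
By Eq.~(\ref{fC}), the inequality $f_{M,q}\le f_{M',q'}$ that follows from
Theorem~\ref{T1} is then exactly the criterion quoted above. This proves
Eq.~(\ref{cxC}). The same argument with Eq.~(\ref{fchi}) proves
Eq.~(\ref{cxchi}).

Conversely, assume Eq.~(\ref{cxC}). In the method A, the choices
$\varphi=\pm1$ for a unit with $g=1$ give $\kappa=\kappa'$. In both methods,
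Eq.~(\ref{fC}) then gives $f_{M,q}\le f_{M',q'}$. Every $u\in(e_0,\bar e)$ is
the equilibrium energy at some temperature, so the entropy at energy $u$
equals $\min_T[u-f(T)]/T$. The entropies are thus universally ordered, and
Theorem~\ref{T1} applies. $\Box$

\medskip
Along Eq.~(\ref{law}) we have $\kappa=1$, and we label the clusters by $M$
alone. For all $U/t$, $B$ and $T>0$, Theorem~\ref{T1} gives
\begin{equation}
f^A_1<f^A_2<f^A_3<\cdots,\qquad f^B_1<f^B_2<f^B_3<\cdots<f_{BG}.\label{chain}
\end{equation}
In both methods, $C_M/T$ is a mean-preserving spread of $C_{M+1}/T$ in
temperature, and $\chi_M$ is one of $\chi_{M+1}$ in field.

Successive specific-heat curves must cross at least twice. Indeed,
$f_{M+1}-f_M$ is positive, and it tends to zero together with its derivative
as $T\to0$ and as $T\to\infty$. Its second derivative $(C_M-C_{M+1})/T$
therefore takes the signs $+,-,+$ at some temperatures $T_1<T_2<T_3$.

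\subsection{Effect of the interdimer hopping}

We now join the dimers into a ring of $2M$ sites:
\begin{equation}
H_M=-\sum_{x=1}^{2M}t_x\sum_\sigma
(a^\dagger_{x\sigma}a_{x+1,\sigma}+{\rm h.c.})
+U\sum_{x=1}^{2M}(\hat n_{x\uparrow}-\tfrac12)(\hat n_{x\downarrow}-\tfrac12).
\label{ring}
\end{equation}
Here $t_x=t>0$ for odd $x$, $t_x=t'\ge0$ for even $x$, and $U$ is any real
number. The boundary condition is $a_{2M+1,\sigma}=(-1)^{M-1}a_{1\sigma}$,
which corresponds to the optimal flux at half filling \cite{Lieb94,LN}.
Traces run over the whole Fock space, so that $\bar e=0$ and
$r(\bar e)=\ln16$ for all $M$. By particle--hole symmetry, the mean electron
number in equilibrium is $2M$.

The function $\psi$ of Eq.~(\ref{var}) now depends on $M$. The next lemma
shows that this dependence has the sign we need. It combines reflection
positivity \cite{Lieb94,LN} with the quantum transfer matrix \cite{Suzuki}.
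Related ground-state inequalities for spin rings appear in
Ref.~\cite{Schupp}.

\begin{lemma}\label{L2}
For every $\tau>0$, $(\Tr e^{-\tau H_M})^{1/M}$ is nonincreasing in $M$.
\end{lemma}

\noindent{\it Proof.}
Introduce Majorana operators by
$a_{x\uparrow}=i^x(\gamma_x^1+i\gamma_x^2)/2$ and
$a_{x\downarrow}=i^x(\gamma_x^3+i\gamma_x^4)/2$. The hopping term on the bond
$x$ becomes $-(t_x/2)\sum_{j=1}^4i\gamma_x^j\gamma_{x+1}^j$, and the boundary
condition becomes $\gamma_{2M+1}^j=-\gamma_1^j$.

Let $\Gamma^1,\dots,\Gamma^4$ be anticommuting Hermitian $4\times4$ matrices
with square 1. Put $\Omega=-\Gamma^1\Gamma^2\Gamma^3\Gamma^4$ and
$\Lambda^j=i\Gamma^j\Omega$. The Jordan--Wigner representation
$\gamma_x^j=\Omega_1\cdots\Omega_{x-1}\Gamma_x^j$ gives
\begin{equation}
H_M=\frac U4\sum_{x=1}^{2M}\Omega_x
-\sum_{x=1}^{2M-1}\frac{t_x}2\sum_j\Lambda_x^j\Gamma_{x+1}^j
-\frac{t'}2\,\Omega_{\rm tot}\sum_j\Lambda_{2M}^j\Gamma_1^j,
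\end{equation}
where $\Omega_{\rm tot}=\prod_x\Omega_x$ commutes with every term.

Set $\epsilon=\tau/L$ and $Q_0=\prod_xe^{-\epsilon U\Omega_x/4}$. Let $Q$ and
$Q'$ be the products of
$1+(\epsilon t_x/2)\sum_j\Lambda_x^j\Gamma_{x+1}^j$ over odd and even $x$,
respectively, with $\Omega_{\rm tot}$ multiplying the sum for $x=2M$. Since
$Q_0QQ'=1-\epsilon H_M+O(\epsilon^2)$,
\begin{equation}
\Tr e^{-\tau H_M}=\lim_{L\to\infty}\Tr(Q_0QQ')^L.
\end{equation}

Expand all the bond factors. Each term assigns to each bond a word
$w\in\{0,\dots,4\}^L$, where $\Gamma^0=\Lambda^0=1$. Let $|w|$ be the number
of nonzero letters. After the factors $\Omega_{\rm tot}$ are moved to the
left, the trace factorizes over the sites. The matrix $\Omega$ anticommutes
with $\Gamma^j$ and $\Lambda^j$ for $j\ge1$. A site trace therefore vanishes
unless the two adjacent words have the same parity of $|w|$, so in a nonzero
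term this parity is common to all bonds. We share the scalar weight of each
bond equally between its two ends. An odd site with the word $w'$ on its left
and $w$ on its right then contributes
\begin{equation}
{\cal T}(w',w)=\left(\frac{\epsilon t'}2\right)^{|w'|/2}
\left(\frac{\epsilon t}2\right)^{|w|/2}
{\rm tr}\left[\Omega^{|w|}\prod_{k=1}^L
e^{-\epsilon U\Omega/4}\Lambda^{w_k}\Gamma^{w'_k}\right].\label{TM}
\end{equation}
An even site with $w$ on its left and $w'$ on its right contributes the same
expression with $\Gamma$ and $\Lambda$ interchanged.

We have $\Lambda^j\Lambda^k=\Gamma^j\Gamma^k$ for $j,k\ge1$, so the
$\Lambda^j$ obey the same Clifford relations as the $\Gamma^j$. Hence the
algebra of $4\times4$ matrices has an antilinear automorphism $\theta$ with
$\theta(\Gamma^j)=\Lambda^j$. It satisfies $\theta(\Omega)=\Omega$ and
$\theta(\Lambda^j)=-i\Lambda^j\Omega=\Gamma^j$, and it turns traces into
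their complex conjugates. The even site therefore contributes
${\cal T}(w',w)^*$. Summing over all words, we obtain
\begin{equation}
\Tr(Q_0QQ')^L=\Tr({\cal T}{\cal T}^\dagger)^M.\label{TT}
\end{equation}
The matrix ${\cal T}{\cal T}^\dagger$ is positive semidefinite and does not
depend on $M$. The $M$th root of Eq.~(\ref{TT}) is the $\ell^M$ norm of its
eigenvalues, which is nonincreasing in $M$. Letting $L\to\infty$ proves the
lemma. $\Box$

\begin{theorem}\label{T3}
For the rings {\rm(\ref{ring})}, let $M<M'$ and $\kappa\ge\kappa'>0$. Then
$f^B_{M,q}(T)<f^B_{M',q'}(T)$ for all $T>0$. If $\kappa=\kappa'$, the same
holds for $f^A$. In particular, along Eq.~{\rm(\ref{law})} the free energy
per dimer increases strictly with $M$ in both methods.
\end{theorem}

\noindent{\it Proof.}
By Lemma~\ref{L2}, the functions in Eq.~(\ref{var}) satisfy
$\psi_{M'}\le\psi_M$. Letting $\tau\to\infty$ shows that the ground-state
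energies per dimer satisfy $e_0(M)\le e_0(M')$. The hypotheses imply $n<n'$
and $M/n\ge M'/n'$. For $e_0(M')<u<0$, choose the optimal $b$ for $(M,q)$.
Lemma~\ref{L1} gives
\begin{equation}
r_{M',q'}(u)\le\ln\left\|e^{\psi_M(bG_{n'})}\right\|_{M'}
<\ln\left\|e^{\psi_M(bG_n)}\right\|_M=r_{M,q}(u).
\end{equation}
For $\kappa=\kappa'$ the same inequality holds for $s$. Now take $u$ to be
the equilibrium energy of $(M',q')$ and use Eq.~(\ref{f}). $\Box$

\medskip
Equation~(\ref{fC}) remains valid for the rings. Thus
$\int_T^\infty(1-T/T')\,C_M(T')\,dT'$ decreases strictly with $M$ along
Eq.~(\ref{law}), for every $T>0$.

\section{Discussions and Conclusions}

Theorem~\ref{T1} bears on the relation between $q$ and the cluster size,
which Ref.~\cite{H04} lists as unsettled. Let $q_M>1$ be any size law. In the
method B, the entropy per unit is universally nonincreasing in $M$ exactly
when $M(q_M-1)$ is nonincreasing. The law $q-1\propto1/M$ is thus the slowest
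approach to $q=1$ with this property. In the method A, the entropy is
universally monotone, in either direction, only if $q_M=1+\kappa/M$ with a
constant $\kappa$. This singles out the form of Eq.~(\ref{law}) without a
model of temperature fluctuations, although it does not fix the constant.

The theorem also separates the two methods. In the method B, every cluster
with $q>1$ has a specific heat that is a spread of the BGS one, in the sense
of Eq.~(\ref{cxC}). In the method A this never happens, because the second
sum rule in Eq.~(\ref{sumC}) differs from its BGS value. This supports the
preference for the method B expressed in Ref.~\cite{H04}.

The sequences (\ref{chain}) are bounded above by $e_0$, so they converge.
Their limits should not be identified with the BGS, however. In the method A
we have $s\le5/6$ for every $M$, whereas the BGS entropy approaches $\ln6$ at
high temperatures. In the method B, Eq.~(\ref{temps}) with $n=M$ gives
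$C_M=E'(\xi)/[E'(\xi)-1]<1$. Hence $f^B_M+T\ln T$ is convex, and so is its
limit. Now take $U\ge0$, $B=0$ and $T=J/3$, where $J=\Delta-U/2$ is the
singlet--triplet gap. In the BGS, all five excited states of a dimer lie at
least $3T$ above the ground state. Their total probability $p$ obeys
$3e^{-3}\le p/(1-p)\le5e^{-3}$, so that
\begin{equation}
C_{BG}\ge9p(1-p)\ge\frac{27e^{-3}}{(1+3e^{-3})^2}>1.
\end{equation}
Thus $f_{BG}+T\ln T$ is not convex, and $\lim_Mf_M^B<f_{BG}$ at some
temperatures.

Our results have the following limits. Convex order does not compare peak
heights, so Eq.~(\ref{cxchi}) is compatible with the enhanced susceptibility
at the level crossing found in Ref.~\cite{H04}. We have not ordered the
zero-field susceptibility as a function of temperature. The necessity
statements concern universal inequalities, and a particular unit may be
ordered under weaker conditions. The method A with $q<1$ remains
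unclassified, and Theorem~\ref{T3} is restricted to zero field and half
filling.

To summarize, we have found the exact conditions under which two nonextensive
clusters are thermodynamically ordered for all Hamiltonians. For Hubbard
dimers with $q=1+1/M$, they give strictly monotone free energies and a
mean-preserving broadening of the specific heat and the field-dependent
susceptibility, for every size and every $U/t$. The monotonicity of the free
energy survives when the dimers are coupled into a ring.

\appendix*
\section{Ordering for Heisenberg dimers}

The spin-$1/2$ dimer
$h=J\,{\bf s}_1\cdot{\bf s}_2-2\mu_BB(s_1^z+s_2^z)$ with $J\ne0$ is a unit,
so the inequalities of Theorem~\ref{T1} and Eq.~(\ref{cxC}) apply to it. Its
ground level for large $|B|$ is $J/4-2\mu_B|B|$. Equation~(\ref{fchi})
therefore holds with $f$ replaced by $f-J/4$, and Eq.~(\ref{cxchi}) follows
as before.

For coupled dimers of any spin, consider the periodic ring
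\begin{equation}
H_M=\sum_{x=1}^{2M}J_x\,{\bf s}_x\cdot{\bf s}_{x+1}
=-\sum_{x=1}^{2M}J_x\sum_{j=1}^3(is_x^j)(is_{x+1}^j),
\end{equation}
with $J_x=J>0$ for odd $x$ and $J_x=J'\ge0$ for even $x$. The expansion in
Lemma~\ref{L2} applies with $\Gamma^j=\Lambda^j=is^j$ for $j=1,2,3$, with
$t_x/2$ replaced by $J_x$, and with all factors involving $\Omega$ omitted.
Conjugation by time reversal is an antilinear automorphism that fixes each
$is^j$, so it plays the role of $\theta$. Equation~(\ref{TT}) follows. Since
$\bar e=0$ for all $M$, the proof of Theorem~\ref{T3} then applies without
change.

\end{document}
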